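\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}[1]{\mathrm{w}_{\mathrm{#1}}}
\newcommand{\uw}[1]{\mathrm{u}_{\mathsf{#1}}}
\newcommand{\rt}[1]{\mathsf{#1}}

\title{\textbf{A short proof of the warp theorem for triple vector bundles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grid on a triple vector bundle determines three sections of the ultracore,
called its ultrawarps. The warp theorem of Flari and Mackenzie says that their
sum is zero. Formally the sum consists of twelve terms which cancel in pairs,
but the terms are combined by three different additions.

We show that one mixed derivative maps the total space into a single vector
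space, linearly for all three additions and injectively on each fibre of the
ultracore. There the formal cancellation is valid, and the theorem follows.
The proof is intrinsic, and needs neither a decomposition nor a calculation
with the interchange laws for the additions.
\end{abstract}

\section{Introduction}

\subsection{Double vector bundles and warps}

Warps give a common description of the bracket of vector fields and of the
covariant derivative. They are defined in any double vector bundle, so we begin
with these. The facts in this subsection are standard; see \cite{Pradines} or
\cite[Chap.~9]{GT}. All bundles are smooth, real and of finite rank.

A \emph{double vector bundle} is a commutative square of vector bundles
\[
\begin{tikzcd}
D \arrow[r]\arrow[d] & B\arrow[d]\\
A\arrow[r] & M
\end{tikzcd}
\]
in which the structure maps of either bundle structure on $D$ are vector bundle
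morphisms for the other, and $D\to A\times_M B$ is a surjective submersion. In
particular, the two scalar multiplications on $D$ commute. A \emph{morphism} is
a map of squares which is a vector bundle morphism on each edge. The
\emph{core} $C$ consists of the elements of $D$ which project to zero in both
$A$ and $B$. The two structures agree on $C$ and make it a vector bundle
over $M$.

Suppose that $d,d'\in D$ have the same projections $a\in A$ and $b\in B$. Write
$0_a$ and $0_b$ for the zeros of $D$ over $a$ and $b$. The core element
determined by $d$ and $d'$ is
\begin{equation}\label{eq:diff}
d\ominus d' := (d-_A d')-_B 0_a = (d-_B d')-_A 0_b .
\end{equation}
Either expression will serve in what follows. Since $\ominus$ is built from
subtractions and zeros, every morphism $\varphi$ of double vector bundles
satisfies
\begin{equation}\label{eq:nat}
\varphi(d\ominus d')=\varphi(d)\ominus\varphi(d').
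\end{equation}

\begin{definition}[\cite{FM}]
A \emph{grid} on $D$ consists of sections $\xi\colon B\to D$ and
$\eta\colon A\to D$ which are vector bundle morphisms over sections
$X\colon M\to A$ and $Y\colon M\to B$ respectively. Its \emph{warp} is the
section $(\xi\circ Y)\ominus(\eta\circ X)$ of $C$.
\end{definition}

For example, let $X$ and $Y$ be vector fields on $M$. The tangent map of $Y$
and the complete lift of $X$ form a grid on $T^2M$, and its warp is $[X,Y]$
\cite[\S1.1]{FM}. On $T^2M$ the operation $\ominus$ is the strong difference
of Kock and Lavendhomme \cite{KL}.

\subsection{Earlier work and outline of the paper}

Mackenzie \cite{hard} wrote the Jacobi identity as a relation between iterated
warps on $T^3M$, and proved the relation by means of a decomposition. Flari and
Mackenzie \cite{FM} then gave an intrinsic proof for an arbitrary grid on a
triple vector bundle; see also Flari's thesis \cite{thesis}. Their proof
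\cite[\S\S3--4]{FM} works out the differences of two elements case by case,
according to which projections agree, and then compares the iterated warps by
repeated use of the interchange laws. An earlier relative of the theorem is
Nishimura's general Jacobi identity for microcubes in synthetic differential
geometry \cite{Nishimura}.

The statement of the theorem, and its expression through six routes whose signs
formally cancel, are due to \cite{hard,FM}. What we add is Lemma~\ref{lem:L},
which justifies that cancellation directly. The lemma draws on two known ideas.
Grabowski and Rotkiewicz \cite[\S\S2--4]{GR} recover the addition in a vector
bundle by differentiating the scalar multiplication at zero, and describe
multiple vector bundles by commuting scalar multiplications. It is also
classical that an element of $T^3M$ acts on functions as a mixed third
derivative.

Section~\ref{sect:tvb} recalls the definitions and states the theorem.
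Section~\ref{sect:prelim} proves the lemma. Section~\ref{sect:proof} deduces
the theorem and compares the argument with the earlier ones.

\section{Triple vector bundles and the warp theorem}
\label{sect:tvb}

This section contains only what is needed to state the theorem. The terminology
and signs are those of \cite[\S2]{FM}.

\subsection{Basic notions}

\begin{definition}
A \emph{triple vector bundle} is a cube of vector bundles
\[
\begin{tikzcd}[row sep=1.2em,column sep=1.2em]
E \arrow[rr]\arrow[dr]\arrow[dd] && E_{1,3}\arrow[dd]\arrow[dr] \\
& E_{2,3}\arrow[rr,crossing over] && E_3\arrow[dd] \\
E_{1,2}\arrow[rr]\arrow[dr] && E_1\arrow[dr] \\
& E_2\arrow[rr]\arrow[from=uu,crossing over] && M
\end{tikzcd}
\]
whose faces are double vector bundles, and whose structure maps in each
direction are morphisms of double vector bundles.
\end{definition}

The definition in \cite{FM} also requires $E$ to admit a decomposition. We
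shall not use that requirement.

We call $E\to E_{2,3}$, $E\to E_{1,3}$ and $E\to E_{1,2}$ the first, second and
third \emph{structures} on $E$, and write $\cdot_1$, $\cdot_2$, $\cdot_3$ for
their scalar multiplications. The \emph{upper faces} Back, Left and Up have
total space $E$ and bases $E_1$, $E_2$ and $E_3$. The faces opposite to them
are Front, Right and Down, respectively. Any two of the structures on $E$
belong to a common upper face, so the three scalar multiplications commute.

\subsubsection*{Cores and the ultracore}

Let $E_{12,3}\subseteq E$ be the core of the Up face and
$E_{12}\subseteq E_{1,2}$ the core of the Down face. The first and second
structures on $E$ both restrict to the core bundle $E_{12,3}\to E_3$, and the
third restricts to a bundle $E_{12,3}\to E_{12}$. These two bundles make
$E_{12,3}$ a double vector bundle over $M$. The pairs Back--Front and
Left--Right give $E_{23,1}$ and $E_{13,2}$ in the same way. These are the three
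\emph{core double vector bundles}.

All three have the same core, the \emph{ultracore} $E_{123}$. Its fibre over
$m\in M$ consists of the elements of $E$ which project to the double zero over
$m$ in each of $E_{2,3}$, $E_{1,3}$ and $E_{1,2}$. The ultracore lies in the
core of every upper face, so the three structures on $E$ all restrict to the
same vector bundle structure $E_{123}\to M$.

\subsubsection*{Grids}

\begin{definition}
A \emph{grid} on $E$ consists of a section of each of the twelve edges, such
that the four sections in each direction form a morphism of double vector
bundles:
\[
X\colon\text{Front}\to\text{Back},\qquad
Y\colon\text{Right}\to\text{Left},\qquad
Z\colon\text{Down}\to\text{Up}.
\]
\end{definition}

We use one letter for all four sections in a given direction, and write
composition as juxtaposition. Thus $Z$ denotes each of $M\to E_3$,
$E_1\to E_{1,3}$, $E_2\to E_{2,3}$ and $E_{1,2}\to E$, and $ZYX$ is the route
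$M\to E_1\to E_{1,2}\to E$.

\subsection{Statement of the warp theorem}

A grid on $E$ gives a grid on each face. The six warps are oriented as follows,
where $m\in M$, $e_i\in E_i$, and each $\ominus$ is taken in the face named:
\begin{equation}\label{eq:warps}
\begin{aligned}
\w{back}(e_1)&=ZY(e_1)\ominus YZ(e_1), &\qquad
\w{front}(m)&=ZY(m)\ominus YZ(m),\\
\w{left}(e_2)&=XZ(e_2)\ominus ZX(e_2), &
\w{right}(m)&=XZ(m)\ominus ZX(m),\\
\w{up}(e_3)&=YX(e_3)\ominus XY(e_3), &
\w{down}(m)&=YX(m)\ominus XY(m).
\end{aligned}
\end{equation}

The elements $\w{up}(Z(m))$ and $Z(\w{down}(m))$ of $E_{12,3}$ both lie over
$Z(m)\in E_3$. They also both lie over $\w{down}(m)\in E_{12}$; for the first
of them, apply (\ref{eq:nat}) to the projection from the Up face to the Down
face. They therefore determine an element of the core of $E_{12,3}$. The same
holds in the other two directions.

\begin{definition}
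The \emph{ultrawarps} of the grid are the sections of $E_{123}$ given by
\begin{equation}\label{eq:ultra}
\begin{aligned}
\uw{BF}&=(\w{back}\circ X)\ominus(X\circ\w{front}),\\
\uw{LR}&=(\w{left}\circ Y)\ominus(Y\circ\w{right}),\\
\uw{UD}&=(\w{up}\circ Z)\ominus(Z\circ\w{down}),
\end{aligned}
\end{equation}
where $\ominus$ is taken in $E_{23,1}$, $E_{13,2}$ and $E_{12,3}$ respectively.
\end{definition}

\begin{theorem}[Warp Theorem \cite{FM}]\label{thm:warp}
For every grid on a triple vector bundle,
\[
\uw{BF}+\uw{LR}+\uw{UD}=0 .
\]
\end{theorem}

\section{A preliminary lemma}
\label{sect:prelim}

We need a vector space in which all three additions of $E$ can be carried out.
Let $V$ be the space of all linear maps $C^\infty(E)\to\R$, and define
$L\colon E\to V$ by
\begin{equation}\label{eq:L}
L(e)(F)=\frac{\partial^3}{\partial r\,\partial s\,\partial t}\bigg|_{r=s=t=0}
F\bigl(r\cdot_1(s\cdot_2(t\cdot_3 e))\bigr),
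\qquad e\in E,\ F\in C^\infty(E).
\end{equation}

\begin{lemma}\label{lem:L}
The map $L$ is linear on every fibre of each of the three structures on $E$,
and is injective on every fibre of the ultracore.
\end{lemma}

\begin{proof}
Fix $F\in C^\infty(E)$, and define $G\in C^\infty(E)$ by
$G(x)=\partial_r\partial_s|_{r=s=0}\,F(r\cdot_1(s\cdot_2x))$. Let $W$ be a
fibre of the third structure. For $e\in W$,
\[
L(e)(F)=\frac{d}{dt}\bigg|_{t=0}G(t\cdot_3e).
\]
This is the derivative of $G|_W$ at the origin of the vector space $W$, applied
to $e$, and so it is linear in $e$. The scalar multiplications commute, as do
the partial derivatives, so (\ref{eq:L}) is symmetric in the three structures.
Hence $L$ is linear on the fibres of the other two as well.

Now let $u$ be a nonzero element of a fibre of $E_{123}$. It is a nonzero
vector of the bundle $E\to E_{1,2}$, so some smooth section of the dual bundle
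takes the value $1$ on $u$. Regard this section as a function
$F\in C^\infty(E)$. The three scalar multiplications agree on $E_{123}$, so
\[
F\bigl(r\cdot_1(s\cdot_2(t\cdot_3u))\bigr)=F\bigl((rst)\cdot_3u\bigr)=rst .
\]
Thus $L(u)(F)=1$, and $L(u)\neq0$.
\end{proof}

\section{Proof of the warp theorem}
\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:warp}]
Let $D$ be an upper face or a core double vector bundle. Both structures of $D$
are restrictions of structures on $E$, so $L$ is linear on the fibres of both.
In particular it sends their zeros to $0$. Applying $L$ to (\ref{eq:diff})
therefore gives, in any such $D$,
\begin{equation}\label{eq:Ldiff}
L(d\ominus d')=L(d)-L(d').
\end{equation}

Fix $m\in M$. Write $\rt{ZYX}$ for the vector $L(ZYX(m))\in V$, and likewise
for the other five routes. By (\ref{eq:warps}), (\ref{eq:ultra}), and
(\ref{eq:nat}) for the morphism $X$,
\[
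\uw{BF}(m)=\bigl(ZYX(m)\ominus YZX(m)\bigr)\ominus
\bigl(XZY(m)\ominus XYZ(m)\bigr).
\]
The two inner operations are in the Back face and the outer one is in
$E_{23,1}$, so (\ref{eq:Ldiff}) applies to all three. This gives the first of
the following equations in $V$. The other two are obtained in the same way,
using the morphisms $Y$ and $Z$.
\begin{align*}
L(\uw{BF}(m))&=\rt{ZYX}-\rt{YZX}-\rt{XZY}+\rt{XYZ},\\
L(\uw{LR}(m))&=\rt{XZY}-\rt{ZXY}-\rt{YXZ}+\rt{YZX},\\
L(\uw{UD}(m))&=\rt{YXZ}-\rt{XYZ}-\rt{ZYX}+\rt{ZXY}.
\end{align*}
The right hand sides add up to zero. Since $L$ is linear and injective on the
fibre of $E_{123}$ over $m$, we conclude that
$\uw{BF}(m)+\uw{LR}(m)+\uw{UD}(m)=0$.
\end{proof}

We end with three comments, none of which is needed for the proof.

First, the calculation in \cite{FM} stays inside $E$ and uses only the
additions. It must therefore keep track of the structure in which each operation
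is performed, and of the many different zero elements that appear. By using the
scalar multiplications and smoothness, we pass to $V$, where there is one
addition and one zero.

Second, suppose that a decomposition of $E$ has been chosen. An element over
$m$ is then a tuple $e=(a_1,a_2,a_3,a_{12},a_{13},a_{23},a_{123})$, and
$\cdot_i$ scales the components whose index contains $i$. In terms of
directional derivatives at the zero tuple, (\ref{eq:L}) reads
\[
L(e)=\partial_{a_{123}}+\partial_{a_1}\partial_{a_{23}}
+\partial_{a_2}\partial_{a_{13}}+\partial_{a_3}\partial_{a_{12}}
+\partial_{a_1}\partial_{a_2}\partial_{a_3}.
\]
The component $a_{123}$ alone could replace $L(e)$ in the proof above, and this
is why a calculation in a decomposition succeeds. However, that component
depends on the decomposition, whose existence must be either assumed, as in
\cite{FM}, or proved, as in \cite{HJ}. The map $L$ is a canonical substitute
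which is available without this step.

Third, no property of the bracket of vector fields has been used. The
deductions of the curvature formula and the Jacobi identity from the warp
theorem in \cite[\S\S5--6]{FM} can therefore be based on this proof without
change.

\end{document}
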